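\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbf A}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L_\psi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sH}{\mathscr H}
\newcommand{\Hom}{\mathcal Hom}
\newcommand{\muHom}{\mu\mathcal Hom}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
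\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dimtot}{dimtot}

\begin{document}

\title{Microlocalization of constructible sheaves and twisted nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Saito, Xiong and Yang proved that the microlocalization $\muHom(\cF,\cF)$ of a constructible sheaf in positive characteristic recovers its singular support and the class of its characteristic cycle:
\[
SS_\mu(\cF)=SS(\cF),\qquad CC_\mu(\cF)=\cl CC(\cF).
\]
We give a short proof of both equalities, for finite and for $\ell$-adic coefficients. The inclusion $SS_\mu\subseteq SS$ comes from a change of variables in the Fourier transform. The other inclusion and the second equality come from a single morphism, which makes $\muHom(\cF,\cF)$ act on the nearby cycles of $\cF\otimes\cL(f/u)$ at $u=0$.
\end{abstract}

\tableofcontents

\section{Introduction}

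Let $X$ be a smooth scheme over a field $k$ of characteristic $p>0$. To a constructible complex $\cF$ on $X$, Beilinson \cite{SS} attaches a closed conical subset $SS(\cF)$ of $T^*X$, and Saito \cite{CC} attaches a cycle $CC(\cF)$ supported on it. Both are defined by testing $\cF$ against morphisms out of $X$. Saito \cite{Saito26} and Saito--Xiong--Yang \cite{SXY} study a second construction, modelled on that of Kashiwara--Schapira \cite{KS}, which we now recall.

Let $I$ be the ideal of the diagonal $\delta\colon X\to X\times X$, and let
\[
A=\operatorname{Spec}\mathcal O_{X\times X}[u,I/u]\longrightarrow \A^1=\operatorname{Spec}k[u]
\]
be the deformation to the normal bundle. This morphism is smooth. Its fiber at $0$ is $TX$, and the complement of this fiber is $X\times X\times\Gm$. For a complex $\cK$ on $X\times X$, let $\nu(\cK)$ be the nearby cycles at $u=0$ of its pull-back to $A$, and let $\mu(\cK)=F_\psi\nu(\cK)$ be the Fourier transform, a complex on $T^*X_{\bar k}$. Put
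\[
\sH_\cF=\Hom(\pr_1^*\cF,\pr_2^!\cF)\simeq D\cF\boxtimes\cF,
\qquad \muHom(\cF,\cF)=\mu(\sH_\cF).
\]
We have $\delta^!\sH_\cF=\Hom(\cF,\cF)$ and $\delta^*\sH_\cF=D\cF\otimes\cF$ by \cite[III, 3.1, 3.2]{SGA5}. Hence the identity and the evaluation give morphisms
\begin{equation}\label{eq:seq}
\delta_*\Lambda\xrightarrow{\ 1_\cF\ }\sH_\cF\xrightarrow{\ \ev_\cF\ }\delta_*K_X.
\end{equation}
The functor $\mu\delta_*$ is the pull-back by the projection $e^\vee\colon T^*X\to X$, so $\mu$ turns \eqref{eq:seq} into
\begin{equation}\label{eq:museq}
\Lambda\longrightarrow\muHom(\cF,\cF)\longrightarrow e^{\vee*}K_X.
\end{equation}
The closed support of the middle term is $SS_\mu(\cF)$. The image of the section $1$ is a class
$CC_\mu(\cF)\in {\rm H}^0_{SS_\mu(\cF)}(T^*X,e^{\vee*}K_X)$.
Both are formed over $\bar k$ and descend to $k$.

The two main theorems of \cite{SXY} are as follows. Here $\Lambda$ is either a finite local ring of residue characteristic $\ell\ne p$ or a finite extension $E$ of $\mathbf Q_\ell$, and $\cF$ is a constructible complex of finite Tor-dimension.

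\begin{theorem}[Theorem \ref{thm:SS} and Theorem \ref{thm:adic}]\label{thm:main1}
For $X$ smooth over $k$, we have $SS_\mu(\cF)=SS(\cF)$.
\end{theorem}

\begin{theorem}[Theorem \ref{thm:CC} and Theorem \ref{thm:adic}]\label{thm:main2}
If $k$ is perfect and $X$ is of pure dimension, then $CC_\mu(\cF)=\cl CC(\cF)$ in ${\rm H}^0_{SS(\cF)}(T^*X,e^{\vee*}K_X)$.
\end{theorem}

The purpose of this article is to prove them more simply. No result of \cite{Saito26} or \cite{SXY} is used.

Here is the argument for $SS_\mu\subseteq SS$ when $X$ is a vector space. The Fourier transform commutes with nearby cycles, so it may be computed on the locus $u\neq0$. There a linear change of variables gives
\begin{equation}\label{eq:intro-formula}
\muHom(\cF,\cF)\simeq
\Psi\Bigl(\cF(x)\otimes\cL(\langle x,\xi\rangle/u)\otimes(F_\psi D\cF)(-\xi/u)\Bigr).
\end{equation}
Outside $SS(\cF)$, the definition of the singular support allows us to take $\cF$ out of $\Psi$. What remains vanishes because of the factor $\cL(\langle x,\xi\rangle/u)$.

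For the other assertions, let $f$ be a function on $X$ and consider the complex
$\cN=\Psi(\cF\otimes\cL(f/u))$ on $X$.
Up to a shift, its stalk at $x$ is Laumon's local Fourier transform of the vanishing cycles $\Phi_x(\cF,f)$. The function $(f\circ\pr_2-f\circ\pr_1)/u$ is regular on $A$ and restricts to $df$ on $TX$. This produces a morphism
\begin{equation}\label{eq:intro-action}
df^*\muHom(\cF,\cF)\longrightarrow\Hom(\cN,\cN)
\end{equation}
compatible with identities and evaluations. Where the source vanishes, the identity of $\cN$ is zero, and hence so are the vanishing cycles. This gives $SS\subseteq SS_\mu$. At an isolated characteristic point, the trace of the identity of $\cN$ is $-\dimtot\Phi_x(\cF,f)$. This is the Milnor formula for $CC_\mu$, and Theorem \ref{thm:main2} follows.

Section \ref{sec:nearby} contains the facts on nearby cycles that we need. For finite coefficients, Theorem \ref{thm:main1} is proved in Section \ref{sec:SS} and Theorem \ref{thm:main2} in Sections \ref{ss:Milnor} and \ref{ss:mult}. Section \ref{ss:adic} treats $\ell$-adic coefficients.

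In \cite{SXY}, the inclusion $SS_\mu\subseteq SS$ rests on a retraction built from the Radon transform. The opposite inclusion goes through microlocalization along subschemes, a K\"unneth formula for $\muHom$, and a transversality criterion for local acyclicity. Theorem \ref{thm:main2} is obtained there from an explicit computation for tame sheaves on curves, a push-forward formula for $CC_\mu$, and Lefschetz pencils. It is then used to prove the $\ell$-adic case of Theorem \ref{thm:main1}. None of these steps is needed here. Like \cite{SXY}, we take as known the foundations of $SS$ and $CC$ in \cite{SS,Barrett,CC}. We use two further classical facts: the rank formula for the local Fourier transform \cite{La}, and base change for nearby cycles over a curve \cite{Or}.

Several ideas are borrowed. The deformation $\cF\otimes\cL(f/u)$ goes back to Laumon \cite{La}. Abe \cite{Abe} bases his construction of characteristic cycles on it, and notes that at an isolated characteristic point its limit computes the total dimension of the vanishing cycles. Proposition \ref{pr:stalk} is a form of this fact at an arbitrary point. Bounding a support by factoring an identity through $\muHom$ is the method of \cite[Section 3]{SXY}, where it is applied to a different complex. The contributions of this article are the use of \eqref{eq:intro-formula} and the morphism \eqref{eq:intro-action}.

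\subsection*{Notation and Conventions}

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=2.2em]
\item From now on $k$ is algebraically closed and $X$ is smooth of pure dimension $n$. This loses nothing, since $SS_\mu$ and $CC_\mu$ are defined by descent, while $SS$ and $CC$ commute with passage to the algebraic closure (\cite[Theorem 1.4]{SS}, \cite[Theorem 1.5(xi)]{Barrett}, \cite[Section 5]{CC}). Apart from strict localizations and their fibers, schemes are separated and of finite type over a field.

\item Until Section \ref{ss:adic}, $\Lambda$ is finite and $D(Y)=D_{\rm ctf}(Y,\Lambda)$. Functors are derived. We write $K_X=\Lambda(n)[2n]$ and $D\cF=\Hom(\cF,K_X)$. The rank of a perfect complex and the total dimension $\dimtot=\dim+\operatorname{Sw}$ are alternating sums, computed after reduction to the residue field of $\Lambda$.

\item We fix a non-trivial character $\psi\colon\mathbf F_p\to\Lambda^\times$, with Artin--Schreier sheaf $\cL$. If there is none, $\muHom$ is defined after a finite free extension of $\Lambda$, which changes neither $SS$ nor $CC$. The Fourier transform on a vector bundle is $F_\psi=\pr_{2!}(\pr_1^*(-)\otimes\cL(\langle\ ,\ \rangle))$.

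\item The pull-back of $\cG$ by a morphism given by a formula $\varphi$ is written $\cG(\varphi)$. Pull-backs by projections are often left implicit. A function $f$ on $X$ defines a section $df\colon X\to T^*X$. For a closed point $x$, the complex $\Phi_x(\cF,f)$ is the cone of the morphism from $\cF_x$ to the stalk of the nearby cycles of $\cF$ for $f$.
\end{enumerate}

\section{Nearby cycles and Fourier transforms}\label{sec:nearby}

\subsection{Complements on nearby cycles}

Let $S$ be the strict localization of $\A^1=\operatorname{Spec}k[u]$ at $0$. Let $\eta$ be its generic point and $\bar\eta$ a separable closure. For a scheme $Y$ over $\A^1$, let $Y_0$ be the fiber at $0$ and put $Y^\circ=Y\setminus Y_0$. We write $\Psi\colon D(Y_\eta)\to D(Y_0)$ for the nearby cycles functor, with the Galois action forgotten. It is applied to complexes on $Y^\circ$ by restriction. We use the following standard properties (\cite[XIII, 2.1]{SGA7}, \cite[Th.~finitude, 2.16, 3.2]{SGA4h}, \cite[4.7]{autour}).

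\begin{enumerate}[label=(N\arabic*),leftmargin=3em]
\item\label{N1} $\Psi$ commutes with smooth pull-back, with reduction of coefficients, and with tensoring by a locally free sheaf defined on all of $Y$. If $Y=Z\times\A^1$ and $\cG\in D(Z)$, then $\Psi\cG=\cG$.
\item\label{N2} A morphism $g$ over $\A^1$ gives a natural transformation $\gamma_g\colon g_{0!}\Psi\to\Psi g_!$. It is compatible with composition, and is an isomorphism if $g$ is proper.
\item\label{N3} The product $\Psi\cK\otimes\Psi\cK'\to\Psi(\cK\otimes\cK')$ is associative and commutative. On a fiber product over $\A^1$, it induces an isomorphism $\Psi\cK\boxtimes\Psi\cK'\to\Psi(\cK\boxtimes\cK')$.
\end{enumerate}

\begin{lemma}\label{lm:commute}
Let $Y$ be a scheme over $\A^1$.

{\rm 1.} Let $g\colon Z\to Y$ be universally locally acyclic relatively to $\cG\in D(Z)$. For $\cK\in D(Y^\circ)$, we have
$\Psi(\cG\otimes g^*\cK)\simeq\cG|_{Z_0}\otimes g_0^*\Psi\cK$.

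{\rm 2.} Let $V$ be a vector space. For $\cK\in D(Y^\circ\times V)$, we have $F_\psi\Psi\cK\simeq\Psi F_\psi\cK$.
\end{lemma}

\begin{proof}
The normalization of $S$ in $\bar\eta$ is a limit of pointed smooth curves $(C,c)$ over $(\A^1,0)$, and $\bar\eta$ is the limit of the $C\setminus\{c\}$. Let $j$ denote any base change of the open immersion $C\setminus\{c\}\to C$. The cohomology sheaves of $\Psi\cK$ are the colimits of those of $j_*\cK$, restricted to the fiber at $c$. Tensor products and $F_\psi$ commute with such colimits and with change of base. It therefore suffices to show that the canonical morphisms
\[
\cG\otimes g^*j_*\cK\to j_*(\cG\otimes g^*\cK),
\qquad F_\psi j_*\cK\to j_*F_\psi\cK
\]
are isomorphisms.

For the first, this is \cite[Th.~finitude, Appendice, Proposition 2.10]{SGA4h}; the strong local acyclicity required there holds by \cite[Lemma 4.7]{LZ19}. For the second, we may replace $\pr_{2!}$ by $\pr_{2*}$ in the definition of $F_\psi$, by \cite[Th\'eor\`eme 2.4.1]{KL}. Then each of the functors $\pr_1^*$, $-\otimes\cL(\langle\ ,\ \rangle)$ and $\pr_{2*}$ commutes with $j_*$.
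\end{proof}

The next lemma is a variant of \cite[Th\'eor\`eme 2.4.4]{KL}.

\begin{lemma}\label{lm:osc}
Let $Y$ be a scheme over $\A^1$ and $\cK\in D(Y^\circ)$. On $\A^1_t\times Y_0$, we have $\Psi(\cL(t/u)\otimes\cK)=0$.
\end{lemma}

\begin{proof}
Put $\cM=\cL(t/u)\otimes\cK$. Define $a,b\colon\A^1_s\times\A^1_t\times Y\to\A^1_t\times Y$ by
\[
a(s,t,y)=(t+su,y),\qquad b(s,t,y)=(t,y).
\]
These morphisms are smooth and agree for $u=0$, and $a^*\cM\simeq b^*\cM\otimes\cL(s)$. Hence \ref{N1} gives $b_0^*\Psi\cM\simeq b_0^*\Psi\cM\otimes\cL(s)$. Applying $b_{0!}$, we get
$\Psi\cM(-1)[-2]\simeq\Psi\cM\otimes\Gamma_c(\A^1,\cL)=0$.
\end{proof}

We also need the compatibility of $\Psi$ with \eqref{eq:seq}. It is the usual specialization of traces (cf.\ \cite[1.3]{Va}, \cite[Section 3]{LZ22}), and we include the verification.

\begin{lemma}\label{lm:trace}
Let $\cM\in D(X_\eta)$, and form $\sH_\cM$ over $\eta$. There is a morphism $\beta\colon\Psi\sH_\cM\to\sH_{\Psi\cM}$ such that
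\[
\beta\circ\Psi(1_\cM)=1_{\Psi\cM},\qquad
\ev_{\Psi\cM}\circ\beta=\Psi(\ev_\cM).
\]
\end{lemma}

\begin{proof}
The product in \ref{N3} gives, by adjunction, a natural morphism $\Psi\Hom(-,-)\to\Hom(\Psi-,\Psi-)$. Since $X$ is smooth, $\Psi$ commutes with $\pr_1^*$ and $\pr_2^!$. We thus obtain $\beta$, and also $d\colon\Psi D\cM\to D\Psi\cM$.

The morphism $1_\cM$ is adjoint to the Gysin morphism
$\delta_*\Lambda\otimes\pr_1^*\cM=\delta_*\cM\to\pr_2^!\cM$.
The latter is the tensor product of $\pr_2^*\cM$ with the class $\delta_*\Lambda\to\pr_2^!\Lambda$ of the diagonal, which is defined over $k$. So $\Psi$ carries it to the Gysin morphism of $\Psi\cM$. This is the first equality.

Let $\kappa\colon\Psi D\cM\boxtimes\Psi\cM\to\Psi\sH_\cM$ be the isomorphism of \ref{N3}, and let $q$ be the pairing
\[
\Psi D\cM\otimes\Psi\cM\to\Psi(D\cM\otimes\cM)\to K_X.
\]
By associativity, $\beta\kappa$ is adjoint to
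$q\boxtimes1\colon(\Psi D\cM\otimes\Psi\cM)\boxtimes\Psi\cM\to K_X\boxtimes\Psi\cM$.
In other words, $\beta\kappa=d\boxtimes1$. Hence $\ev_{\Psi\cM}\beta\kappa$ and $\Psi(\ev_\cM)\kappa$ both restrict to $q$ on the diagonal. This proves the second equality.
\end{proof}

\subsection{Twisted nearby cycles}

\begin{definition}
For a function $f$ on a scheme $Z$ and $\cG\in D(Z)$, we put
\[
\Theta_f(\cG)=\Psi(\cG\otimes\cL(f/u))\in D(Z),
\]
where $\Psi$ is taken on $Z\times\A^1$.
\end{definition}

We first recall the case of a trait. Let $T$ be the strict localization of $\A^1_t$ at $0$, and let $j\colon\tau\to T$ be its generic point. Let $B$ be the strict localization of $\A^1_t\times\A^1_u$ at the origin, and put $B_{\bar\eta}=B\times_S\bar\eta$. For a complex $\cM$ on $T$, put
\[
\theta(\cM)=\Gamma(B_{\bar\eta},\cM\otimes\cL(t/u)).
\]
For a constructible sheaf $W$ on $\tau$, the module $\mathfrak F(W)={\rm H}^1\theta(j_!W)$ underlies the local Fourier transform $\mathcal F^{(0,\infty')}(W)$ of \cite[2.4.2.3]{La}.

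\begin{lemma}[Laumon]\label{lm:Laumon}
The complex $\theta(j_!W)$ is concentrated in degree $1$, so the functor $\mathfrak F$ is exact. If $\Lambda$ is a field, then $\dim\mathfrak F(W)=\dim W+\operatorname{Sw}W$.
\end{lemma}

\begin{proof}
For $\overline{\mathbf Q}_\ell$-coefficients this is \cite[2.4.2.2, 2.4.3(i)]{La}. We explain the case of finite coefficients. The scheme $B_{\bar\eta}$ is a limit of smooth affine curves over $\bar\eta$, so there is no cohomology in degree $>1$. It is connected by the local acyclicity of smooth morphisms, and hence irreducible. A section of $j_!W\otimes\cL(t/u)$ vanishes near the point $t=0$. As the sheaf is locally constant away from this point, the section is zero.

Both sides of the dimension formula are additive in $W$. By Brauer's theorem \cite[16.1, Theorem 33]{Serre}, we may therefore assume that $W$ is the reduction of a lattice in an $\ell$-adic representation with finite image. Reduction preserves the dimension, the Swan conductor and the Euler characteristic of a stalk of nearby cycles. So the formula follows from the $\ell$-adic one.
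\end{proof}

\begin{proposition}\label{pr:stalk}
Let $f$ be a function on $X$, let $x$ be a closed point and let $\cF\in D(X)$.

{\rm 1.} For every $i$, we have $\length{\rm H}^{i+1}(\Theta_f(\cF)_x)\geq\length{\rm H}^i\Phi_x(\cF,f)$.

{\rm 2.} We have $\rank\Theta_f(\cF)_x=-\dimtot\Phi_x(\cF,f)$.
\end{proposition}

\begin{proof}
For $c\in k$, the sheaf $\cL(c/u)$ is trivial on $\bar\eta$. So we may assume $f(x)=0$. Let $\cM$ be the direct image of $\cF$ by the morphism of strict localizations $X_{(x)}\to T$. Its closed stalk is $\cF_x$, and its generic stalk is the stalk at $x$ of the nearby cycles for $f$. Hence there is a distinguished triangle
\[
(\cF_x)_T\to\cM\to j_!\Phi_x(\cF,f)\to.
\]

Over a regular base of dimension one, the formation of $\cM$ commutes with every base change (\cite[Th\'eor\`eme 2.1]{Or}; see \cite[Example 1.7(a)]{TS}). Applied to $\A^1_t\times\A^1_u\to\A^1_t$, this says that the direct image of $\cF$ by $(X\times\A^1)_{(x,0)}\to B$ is the pull-back of $\cM$. Now $B_{\bar\eta}$ is a limit of \'etale $B$-schemes, and $\cL(t/u)$ is locally free on it. So the projection formula gives $\Theta_f(\cF)_x\simeq\theta(\cM)$.

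Lemma \ref{lm:osc} for $Y=\A^1$ shows that $\theta$ kills the constant complex $(\cF_x)_T$. By Lemma \ref{lm:Laumon}, we conclude that
\begin{equation}\label{eq:stalk}
{\rm H}^{i+1}(\Theta_f(\cF)_x)\simeq\mathfrak F\bigl({\rm H}^i\Phi_x(\cF,f)\bigr).
\end{equation}
Filtering $W$ by the powers of the maximal ideal of $\Lambda$, we see from the same lemma that $\length\mathfrak F(W)\geq\length W$. This proves 1. For 2, we may replace $\Lambda$ by its residue field and take the alternating sum of the dimensions in \eqref{eq:stalk}.
\end{proof}

\section{Singular supports}\label{sec:SS}

We use two properties of the singular support of $\cF\in D(X)$.

\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item\label{S1} Let $q\colon Z\to X$ be smooth and let $g\colon Z\to Y$ be a morphism to a smooth scheme. Suppose that, at every point of $Z$, no non-zero covector of $Y$ has the same pull-back as an element of $SS(\cF)$. Then $g$ is universally locally acyclic relatively to $q^*\cF$.
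\item\label{S2} $SS(\cF)$ is the closure of the set of covectors $df(x)$, where $x$ is a closed point and $f$ is a function near $x$ with $\Phi_x(\cF,f)\neq0$.
\end{enumerate}

The first is part of the definition \cite[1.3]{SS}; universality is automatic by \cite[Corollary 6.6]{LZ19}. The second is the equality of the singular support with the weak singular support \cite[Theorem 1.5]{SS}.

\subsection{The first inclusion}

We prove a slightly stronger statement, analogous to \cite[Corollary 5.4.10]{KS}.

\begin{proposition}\label{pr:incl}
For $\cF',\cF\in D(X)$, the complex $\mu(\cF'\boxtimes\cF)$ is supported on $SS(\cF)$. In particular, $SS_\mu(\cF)\subseteq SS(\cF)$.
\end{proposition}

\begin{proof}
The assertion is local on $X$, so we may choose an \'etale morphism $h\colon X\to V=\A^n$. It identifies $TX$ with $X\times V$ and $T^*X$ with $X\times V^\vee$. The diagonal is open and closed in $X\times_VX$, so $\cF'$ is a direct summand of $h^*h_!\cF'$. We may thus assume that $\cF'=h^*\cG$ with $\cG\in D(V)$.

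Consider the morphism of smooth $\A^1$-schemes
\[
A\to X\times V\times\A^1,\qquad
(x',x,u)\mapsto(x,v,u),\quad v=\frac{h(x)-h(x')}{u}.
\]
It is \'etale on the fibers with $u\ne0$, and on the fiber at $0$ it is our identification $TX=X\times V$. Hence it is \'etale, and \ref{N1} gives
\[
\nu(h^*\cG\boxtimes\cF)\simeq\Psi\bigl(\cG(h(x)-uv)\otimes\cF(x)\bigr).
\]
By Lemma \ref{lm:commute}.2, we may take the Fourier transform in $v$ before applying $\Psi$. For $u\neq0$, make the change of variables $z=h(x)-uv$. Since
$\langle v,\xi\rangle=\langle h(x),\xi\rangle/u+\langle z,-\xi/u\rangle$,
the projection formula and proper base change give
\begin{equation}\label{eq:formula}
\mu(h^*\cG\boxtimes\cF)\simeq
\Psi\Bigl(\cF(x)\otimes\cL(\langle h(x),\xi\rangle/u)\otimes(F_\psi\cG)(-\xi/u)\Bigr).
\end{equation}

Let $\Omega\subseteq X\times V^\vee$ be the complement of $SS(\cF)$, and define
\[
g\colon\Omega\to\A^1_t\times V^\vee,\qquad(x,\xi)\mapsto(\langle h(x),\xi\rangle,\xi).
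\]
We check the hypothesis of \ref{S1} for $g$ and the projection $\Omega\to X$. At $(x,\xi)$, the pull-back of a covector $a\,dt+\langle b,d\xi\rangle$ has components $a\xi\in T^*_xX$ and $a\,h(x)+b\in V$. Suppose that the first lies in $SS(\cF)$ and the second is zero. Then $a=0$, because $SS(\cF)$ is conical and does not contain $(x,\xi)$. It follows that $b=0$ as well. So $g$ is universally locally acyclic relatively to $\cF$.

By Lemma \ref{lm:commute}.1 applied to $g\times1_{\A^1}$, the restriction of \eqref{eq:formula} to $\Omega$ is
\[
\cF\otimes g^*\Psi\bigl(\cL(t/u)\otimes(F_\psi\cG)(-\xi/u)\bigr).
\]
This is zero by Lemma \ref{lm:osc} for $Y=V^\vee\times\A^1$.
\end{proof}

\subsection{The comparison morphism and the second inclusion}

\begin{proposition}\label{pr:compare}
Let $f$ be a function on $X$, let $\cF\in D(X)$, and put $\cN=\Theta_f(\cF)$. There is a commutative diagram on $X\times X$
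\begin{equation}\label{eq:compare}
\begin{CD}
\delta_*\Lambda@>>>\delta_*df^*\muHom(\cF,\cF)@>>>\delta_*K_X\\
@|@VVV@|\\
\delta_*\Lambda@>{1_\cN}>>\sH_\cN@>{\ev_\cN}>>\delta_*K_X
\end{CD}
\end{equation}
whose upper row is obtained by applying $\delta_*df^*$ to \eqref{eq:museq}.
\end{proposition}

\begin{proof}
The function $\tilde f=f\circ\pr_2-f\circ\pr_1$ lies in the ideal $I$. So $\tilde f/u$ is a regular function on $A$, and its restriction to $TX$ is $v\mapsto\langle v,df\rangle$. The morphism $\pi\colon A\to X\times X\times\A^1$ is an isomorphism over $\Gm$. Its fiber at $0$ is $\pi_0=\delta\circ e$, where $e\colon TX\to X$ is the projection.

Let $\cK\in D(X\times X)$. By proper base change and \ref{N1}, we have
\[
df^*\mu(\cK)=e_!\bigl(\nu(\cK)\otimes\cL(\langle v,df\rangle)\bigr)
=e_!\Psi\bigl(\cK\otimes\cL(\tilde f/u)\bigr),
\]
where $\Psi$ is taken on $A$. Hence $\gamma_\pi$ in \ref{N2} is a morphism
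\begin{equation}\label{eq:gamma}
\delta_*df^*\mu(\cK)\longrightarrow\Theta_{\tilde f}(\cK),
\end{equation}
functorial in $\cK$.

The diagonal $X\times\A^1\to X\times X\times\A^1$ lifts to a closed immersion $X\times\A^1\to A$, which is the zero section over $u=0$. The function $\tilde f/u$ vanishes on its image. Thus for $\cK=\delta_*\cG$, both sides of \eqref{eq:gamma} are identified with $\delta_*\cG$ by the isomorphisms $\gamma$ of these two closed immersions. Since $\gamma$ is compatible with composition, \eqref{eq:gamma} is then the identity.

Applying \eqref{eq:gamma} to the three terms of \eqref{eq:seq}, we obtain a diagram of the form \eqref{eq:compare} with lower row
\[
\delta_*\Lambda\to\Theta_{\tilde f}(\sH_\cF)\to\delta_*K_X.
\]
Put $\cM=\cF\otimes\cL(f/u)$ on $X_\eta$. We have $\cL(\tilde f/u)=\cL(f/u)^{-1}\boxtimes\cL(f/u)$, so tensoring \eqref{eq:seq} with this sheaf gives the sequence \eqref{eq:seq} for $\cM$. The lower row is therefore $\Psi$ of that sequence. Since $\Psi\cM=\cN$, it remains to compose the middle arrow with the morphism $\beta$ of Lemma \ref{lm:trace}.
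\end{proof}

\begin{corollary}\label{cor:support}
The complex $\Theta_f(\cF)$ is supported on $df^{-1}(SS_\mu(\cF))$.
\end{corollary}

\begin{proof}
Let $U$ be the complement of this closed subset. By the left square of \eqref{eq:compare}, the morphism $1_\cN$ vanishes on $U\times U$. By adjunction, the identity of $\cN|_U$ is zero.
\end{proof}

\begin{theorem}\label{thm:SS}
For $\cF\in D(X)$, we have $SS_\mu(\cF)=SS(\cF)$.
\end{theorem}

\begin{proof}
Let $f$ be a function near a closed point $x$ with $\Phi_x(\cF,f)\ne0$. Then $\Theta_f(\cF)_x\neq0$ by Proposition \ref{pr:stalk}.1, so $df(x)\in SS_\mu(\cF)$ by Corollary \ref{cor:support}. As $SS_\mu(\cF)$ is closed, \ref{S2} gives $SS(\cF)\subseteq SS_\mu(\cF)$. The other inclusion is Proposition \ref{pr:incl}.
\end{proof}

\section{Characteristic cycles}\label{sec:CC}

Every irreducible component $C_a$ of $SS(\cF)$ has dimension $n$ \cite[Theorem 1.3]{SS}. By \cite[Theorems 5.9 and 5.18]{CC}, the characteristic cycle is an integral combination of the $C_a$ satisfying the Milnor formula
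\begin{equation}\label{eq:Milnor}
(CC(\cF),df)_x=-\dimtot\Phi_x(\cF,f)
\end{equation}
whenever $f$ is a function near $x$ and $x$ is isolated in $df^{-1}(SS(\cF))$.

\subsection{The Milnor formula}\label{ss:Milnor}

\begin{proposition}\label{pr:Milnor}
Let $f$ be a function on $X$ and $x$ a closed point with $df^{-1}(SS_\mu(\cF))\subseteq\{x\}$. In ${\rm H}^0_x(X,K_X)=\Lambda\cdot\cl[x]$, we have
\[
df^*CC_\mu(\cF)=\rank\Theta_f(\cF)_x\cdot\cl[x].
\]
\end{proposition}

\begin{proof}
Any sequence $\Lambda\to\mathcal P\to K_X$ with $\mathcal P$ supported at $x$ defines a class, namely the image of $1$ by
\[
{\rm H}^0(X,\Lambda)\to{\rm H}^0(X,\mathcal P)={\rm H}^0_x(X,\mathcal P)\to{\rm H}^0_x(X,K_X).
\]
By Corollary \ref{cor:support}, we have $\cN=\Theta_f(\cF)=i_*\cN_x$, where $i$ is the inclusion of $x$. So both rows of \eqref{eq:compare}, restricted to the diagonal, are sequences of this kind. They define the same class, since the diagram commutes. The class of the upper row is $df^*CC_\mu(\cF)$. The lower row is
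\[
\Lambda\xrightarrow{\ 1\ }i_*\operatorname{End}(\cN_x)
\xrightarrow{\ \operatorname{Tr}\ }i_*\Lambda=i_*i^!K_X\longrightarrow K_X,
\]
and the trace of the identity of the perfect complex $\cN_x$ is its rank.
\end{proof}

\subsection{Comparison of multiplicities}\label{ss:mult}

To recover the coefficients of $CC_\mu(\cF)$, we need test functions with intersection number invertible in $\Lambda$. A transversal intersection need not exist when $p=2$ (cf.\ \cite[Proposition 5.19]{CC}), but multiplicity $2$ is then good enough.

\begin{lemma}\label{lm:test}
Let $C\subseteq T^*X$ be a closed subscheme, smooth of dimension $n$ at a closed point $w$ above $x$. There is a function $f$ near $x$ such that $df(x)=w$, the point $x$ is isolated in $df^{-1}(C)$, and either $(C,df)_x=1$ or $(C,df)_x=2=p$.
\end{lemma}

\begin{proof}
Take coordinates $x_1,\dots,x_n$ centered at $x$, with dual coordinates $\xi_i$, and put $V=T_xX$. For $f$ with $df(x)=w$, the image of $df$ is defined by the functions $\zeta_i=\xi_i-\partial f/\partial x_i$. The differentials of the $x_i$ and of the $\zeta_i$ give an injection
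\[
(a,b)\colon T_wC\to V\oplus V^\vee.
\]
Choose $f$ so that the rank $n-r$ of $b$ is maximal. If $r=0$, the intersection is transversal and we are done.

Suppose $r>0$. The subspaces $P=a(\ker b)$ and $Q=(\operatorname{im}b)^\perp$ of $V$ have dimension $r$. Adding to $f$ a quadratic form with Hessian $H\colon V\to V^\vee$ replaces $b$ by $b-Ha$. We must have $H(P,Q)=0$. Otherwise some minor of size $n-r+1$ of $b-cHa$ would have a non-zero linear term in $c$, contradicting maximality. If $v\in P$ and $v'\in Q$ were linearly independent, a product of two linear forms would give $H(v,v')=1$. So $P=Q$ is a line. Taking the square of a linear form, we see that $p=2$.

After a linear change of coordinates, $P=Q$ is spanned by $\partial/\partial x_1$. Then $\zeta_2=\dots=\zeta_n=0$ defines a curve in $C$, smooth at $w$, with local parameter $x_1$. On this curve $\zeta_1$ vanishes to order at least $2$. Adding $cx_1^3$ to $f$ leaves $\zeta_2,\dots,\zeta_n$ unchanged and adds $cx_1^2$ to $\zeta_1$. For a suitable $c\in k$, the order is exactly $2$.
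\end{proof}

\begin{theorem}\label{thm:CC}
For $\cF\in D(X)$, we have $CC_\mu(\cF)=\cl CC(\cF)$.
\end{theorem}

\begin{proof}
Give $C=SS(\cF)=SS_\mu(\cF)$ the reduced structure. By semi-purity \cite[Cycle, 2.2.8]{SGA4h}, the module ${\rm H}^0_C(T^*X,e^{\vee*}K_X)$ is free with basis $\cl[C_a]$. Write
\[
CC_\mu(\cF)-\cl CC(\cF)=\sum_a c_a\cl[C_a].
\]
Fix $a$, and apply Lemma \ref{lm:test} at a smooth point of $C$ lying on $C_a$. Shrink $X$ so that $df^{-1}(C)=\{x\}$, and pull back by $df$. Cycle classes are compatible with intersections \cite[Cycle, 2.3.8]{SGA4h}, so Proposition \ref{pr:Milnor} gives
\begin{equation}\label{eq:coeff}
c_a\cdot(C_a,df)_x=\rank\Theta_f(\cF)_x-(CC(\cF),df)_x
\end{equation}
in $\Lambda$. The right side is zero by Proposition \ref{pr:stalk}.2 and \eqref{eq:Milnor}. Since $(C_a,df)_x$ is $1$ or $p$, it is invertible in $\Lambda$, and $c_a=0$.
\end{proof}

\subsection{The case of \texorpdfstring{$\ell$}{l}-adic coefficients}\label{ss:adic}

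Let $E$ be a finite extension of $\mathbf Q_\ell$, with ring of integers $\mathcal O$ and uniformizer $\varpi$. Let $\cF$ be a constructible complex of $E$-sheaves on the pro-\'etale site of $X$, or equivalently an object of $D^b_c(X,E)$ \cite[Theorem 7.7]{HRS}. Barrett shows that \ref{S2} holds with coefficients in $E$ or $\mathcal O$, and that $\cF$ has an integral model $\cF_0$ with $SS(\cF_0)=SS(\cF)$ \cite[1.4 and Theorem 1.5(v), (vii)]{Barrett}. Fix such a model and put $\cF_m=\cF_0\otimes\mathcal O/\varpi^m$ for $m\geq1$. By \ref{S2} and Nakayama's lemma, $SS(\cF_1)=SS(\cF)$. By definition, $CC(\cF)=CC(\cF_1)$.

The functors $\muHom$, $\Theta_f$ and $\Phi_x$ commute with reduction and with $-\otimes_{\mathcal O}E$. The proofs of Lemma \ref{lm:trace}, Proposition \ref{pr:compare}, Corollary \ref{cor:support} and Proposition \ref{pr:Milnor} use only the six operations and \ref{N1}--\ref{N3}. These four statements therefore hold for $\Lambda=E$.

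\begin{theorem}\label{thm:adic}
We have $SS_\mu(\cF)=SS(\cF)$ and $CC_\mu(\cF)=\cl CC(\cF)$.
\end{theorem}

\begin{proof}
By Nakayama's lemma and Proposition \ref{pr:incl}, we have
\[
SS_\mu(\cF)\subseteq SS_\mu(\cF_1)\subseteq SS(\cF_1)=SS(\cF).
\]
For a perfect complex $P$ over $\mathcal O$, the length of ${\rm H}^i(P\otimes\mathcal O/\varpi^m)$ differs from $m\dim{\rm H}^i(P\otimes E)$ by a quantity bounded independently of $m$. Apply Proposition \ref{pr:stalk}.1 to $\cF_m$, divide by $m$ and let $m\to\infty$. We obtain
\[
\dim{\rm H}^{i+1}(\Theta_f(\cF)_x)\geq\dim{\rm H}^i\Phi_x(\cF,f).
\]
Hence $\Phi_x(\cF,f)\ne0$ implies $df(x)\in SS_\mu(\cF)$ by Corollary \ref{cor:support}, and \ref{S2} gives the first equality.

For the second, the proof of Theorem \ref{thm:CC} gives \eqref{eq:coeff} in $E$. Its right side is the same integer for $\cF$ as for $\cF_1$, and this integer is zero by Proposition \ref{pr:stalk}.2 and \eqref{eq:Milnor}.
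\end{proof}

\end{document}
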